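# Darcy's law and thermal transpiration from the Boltzmann equation with Cercignani-Lampis boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rarefied gas in a porous solid, a thin film or a long pipe is commonly described by a nonlinear diffusion equation whose coefficients come from a kinetic cell problem. We derive this equation from the nonlinear hard-sphere Boltzmann equation with the Cercignani-Lampis boundary condition. The mean free path is comparable to the pore size, and the variations of density and wall temperature may be arbitrarily large. The error is $O(\varepsilon)$ in a weighted $L^\infty$ norm, uniformly in time, as long as the limit density stays smooth and positive. For an isothermal wall this covers all times and all smooth positive initial densities.

## 1. Introduction

We study a dilute gas in a periodic medium made of many cells. Its distribution function $F(s,y,v)$ solves

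$$\partial_sF+v\cdot\nabla_yF=Q(F,F),\tag{1.1}$$

where $Q=Q_{\rm gain}-Q_{\rm loss}$ is the symmetric bilinear hard-sphere operator:

$$Q(F,F)=\iint_{\mathbb R^3\times\mathbb S^2}|(v-u)\cdot\omega|\,[F(u')F(v')-F(u)F(v)]\,d\omega\,du .$$

Here $v'=v+[(u-v)\cdot\omega]\omega$ and $u'=u+v-v'$.

Fix $d\in\{1,2,3\}$, and let $\hat y,\hat v$ denote the first $d$ components of $y,v$. The pore space $\mathcal O\subset\mathbb R^3$ is a connected open set with nonempty smooth boundary and outward normal $n$. It is $\mathbb Z^d$-periodic in $\hat y$ and bounded in the other directions. Thus $d=1$ is a pipe, $d=2$ a film and $d=3$ a porous medium. The cell is $Y=\mathcal O/\mathbb Z^d$. For $\varepsilon^{-1}\in\mathbb N$ the gas occupies $\Omega_\varepsilon=\mathcal O/\varepsilon^{-1}\mathbb Z^d$. The slow variables are

$$t=\varepsilon^2s,\qquad x=\varepsilon\hat y\in\mathbb T^d .$$

The wall has a smooth temperature $T(x)$, with minimum $T_m>0$ and maximum $T_M$. On it we impose the Cercignani-Lampis (C-L) condition [12]

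$$F(v)=\mathcal BF(v):=\int_{u\cdot n>0}k(v,u)F(u)\,du,\qquad v\cdot n\le0,\tag{1.2}$$

$$k(v,u)=\frac{u_\perp}{2\pi r_\perp\bar r\,T^2}\exp\Big(-\frac{v_\perp^2+(1-r_\perp)u_\perp^2}{2Tr_\perp}-\frac{|v_\parallel-(1-r_\parallel)u_\parallel|^2}{2T\bar r}\Big)I_0\Big(\frac{\sqrt{1-r_\perp}\,v_\perp u_\perp}{Tr_\perp}\Big).$$

Here $v_\perp=v\cdot n$, $v_\parallel=v-v_\perp n$, $\bar r=r_\parallel(2-r_\parallel)$ and $I_0(z)=\pi^{-1}\int_0^\pi e^{z\cos\varphi}d\varphi$. Throughout, $0<r_\perp\le1$ and $0<r_\parallel<2$. Diffuse reflection is the case $r_\perp=r_\parallel=1$.

The wall absorbs momentum and energy but not mass, so one expects a single diffusion equation as $\varepsilon\to0$. Its flux should obey Darcy's law with a pressure-dependent permeability, as observed by Klinkenberg [21], plus a thermal transpiration term. Such models have been derived by formal asymptotics for lubricating films [17], for channels and Knudsen compressors [3, 4], and for porous media [13].

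Rigorous results treat neighboring problems. The diffusion limit of a collisionless gas was proved in [7, 8]. Thermal transpiration for the linearized equation was studied in [14], and the compressible Navier-Stokes system was homogenized in [24]. For the nonlinear Boltzmann equation in a fixed domain, stable steady states with nearly constant wall temperature were constructed in [16]; see [25] for Maxwell walls. For C-L walls, Chen [15] proved local well-posedness under a restriction on $T_m/T_M$, and stability for nearly diffuse, nearly isothermal walls. We know of no earlier proof of the diffusion limit for the nonlinear Boltzmann equation in these geometries.

### 1.1. Main result

Set

$$M=(2\pi T)^{-3/2}e^{-|v|^2/2T},\qquad \mathcal M=\rho M,\qquad \mathcal LG=-2Q(\mathcal M,G),\qquad \langle\!\langle G\rangle\!\rangle=\frac1{|Y|}\iint_{Y\times\mathbb R^3}G .$$

For constants $\rho,T>0$, let $\mathcal A=v\cdot\nabla_y+\mathcal L$ on $Y$, with the boundary condition (1.2). The cell problems are

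$$\mathcal AG_p=\hat v\,\mathcal M,\qquad \mathcal AG_T=\Big(\frac{|v|^2}{2T}-\frac52\Big)\hat v\,\mathcal M,\qquad \langle\!\langle G_p\rangle\!\rangle=\langle\!\langle G_T\rangle\!\rangle=0 .$$

In Section 4 we solve them and show that the matrices $D_p=\langle\!\langle\hat v\otimes G_p\rangle\!\rangle$ and $D_T=\langle\!\langle\hat v\otimes G_T\rangle\!\rangle$ are smooth in $(\rho,T)$, with $D_p$ positive definite. With the pressure $p=\rho T$, the limit equation is

$$\partial_t\rho+\operatorname{div}_xJ=0,\qquad J=-D_p(\rho,T)\nabla_x\log p-D_T(\rho,T)\nabla_x\log T.\tag{1.3}$$

It is quasilinear parabolic, so every smooth positive initial density has a smooth solution for some time [22].

**Theorem 1.** *Let $0<\theta<1/(2T_M)$ and $0<t_0\le\infty$. Let $\rho$ solve (1.3) on $[0,t_0)\times\mathbb T^d$, with $\inf\rho>0$ and with $\rho$ and all its derivatives bounded. There are $\varepsilon_0,C>0$ such that for $\varepsilon\le\varepsilon_0$ the problem (1.1)–(1.2) in $\Omega_\varepsilon$, with*

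$$F(0,y,v)=\rho(0,\varepsilon\hat y)M_{T(\varepsilon\hat y)}(v),$$

*has a solution $F\ge0$ on $[0,t_0\varepsilon^{-2})$ satisfying*

$$\big|F(s,y,v)-\rho(\varepsilon^2s,\varepsilon\hat y)M_{T(\varepsilon\hat y)}(v)\big|\le C\varepsilon\,e^{-\theta|v|^2}.\tag{1.4}$$

*It is the only solution satisfying (1.4).*

Let $\mathcal O_j=\{y\in\mathcal O:\hat y\in j+[0,1)^d\}$ for $j\in\mathbb Z^d$.

**Corollary 2** (Darcy's law). *For some $\lambda>0$, uniformly in $s$ and $j$,*

$$\frac1{\varepsilon|Y|}\iint_{\mathcal O_j\times\mathbb R^3}\hat v\,F(s)\,dy\,dv=J(\varepsilon^2s,\varepsilon j)+O(\varepsilon+e^{-\lambda s}).$$

**Corollary 3.** *If a smooth $\rho(0)$ lies between two smooth positive stationary solutions of (1.3), then Theorem 1 applies with $t_0=\infty$. For constant $T$ this holds for every smooth positive $\rho(0)$.*

**Remark 1.** There is no restriction on $T_M/T_m$, on $\max\rho/\min\rho$, or on the Knudsen number of the cell, which is of order $1/\rho$. By Corollary 2 the order $\varepsilon$ in (1.4) is optimal when $J\not\equiv0$.

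**Remark 2.** For $d=1$, every positive solution of $d\log p/d\log T=-D_T/D_p$ on $[T_m,T_M]$ gives a stationary solution. We do not claim that solutions of (1.3) stay bounded for every non-constant $T$.

### 1.2. Difficulty and proof strategy

The first difficulty is that no global Maxwellian is close to $F$. A weight built on the local Maxwellian produces a transport term of size $\varepsilon|v|^3$, which collisions cannot absorb. A global weight is not preserved by the wall.

Here we use the key idea of [15]. A C-L wall maps a Gaussian of temperature $T'$ to one with temperatures $(1-r)T'+rT$, where $r=r_\perp$ or $\bar r$. It therefore strictly narrows every Gaussian hotter than itself, and only bounded non-grazing velocities matter in repeated reflections. We apply this to a sum of two Gaussians, a local one and a global one with a tiny coefficient. This gives an $L^\infty$ estimate, in the framework of Guo [19], which is uniform in the number of cells. Combining local and global Maxwellians goes back to [10, 20]. Our weight removes the bound on the temperature ratio needed in [20].

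The second difficulty is that terms of size $\varepsilon$ act for a time $\varepsilon^{-2}$. Their density-density part vanishes, but the other parts involve momentum and energy, which only the wall damps. We control them with a space-time Poincaré inequality on patches of cells, in the spirit of [1, 19].

The third difficulty is uniformity in time. The dissipation forces a perturbation to become a slowly varying density, and such a density decays under the linearization of (1.3). This transfer of an estimate from the limit equation resembles the method of [6]. The approximate solution is a multiscale expansion with initial layer, as in [9].

### 1.3. Outline

Sections 2 and 3 contain the $L^\infty$ and $L^2$ estimates. Section 4 treats the cell problem and the expansion. Section 5 bounds the remainder and proves the main results. The kernel estimates are in the appendix.

## 2. $L^\infty$ estimate

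Write $\mathcal T=\partial_s+v\cdot\nabla_y$ and $\langle v\rangle=\sqrt{1+|v|^2}$. As usual $\mathcal L=\nu-K$, where $\nu\sim\langle v\rangle$ and $K=K_2-K_1$. The operators $K_1$ and $K_2=2Q_{\rm gain}(\mathcal M,\cdot)$ have nonnegative kernels. Put $\bar K=K_1+K_2$.

For $\frac12<\alpha<1$ let $W_1=e^{-\alpha|v|^2/2T}$, and let $W_2=e^{-\theta|v|^2}$. We treat two settings together.

* **(C)** $\Omega=Y$, and $\rho,T$ are constants in a compact subset of $(0,\infty)$. We take $W=W_1$, and set $\varepsilon=0$, $\Lambda=\infty$ in the estimates.
* **(S)** $\Omega=\Omega_\varepsilon$ with $\varepsilon$ small, and $\rho,T$ are as in Theorem 1. We fix $\alpha>2\theta T_M$ and take
$$W=W_1+\delta W_2,\qquad \delta=e^{-\Lambda^2/T_m},\qquad\Lambda=|\log\varepsilon| .$$

In (S) we have $W_1/W\le\min(1,\delta^{-1}e^{-c|v|^2})$. Hence

$$|v\cdot\nabla_y\log W|\le C\varepsilon\Lambda^2|v|\le\nu/4.\tag{2.1}$$

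This section also holds with $\delta=1$. Constants never depend on $\varepsilon$ or on the length of the time interval.

Let $\|R\|_\infty=\sup|R|/W$ and $\|S\|_*=\|S/\langle v\rangle\|_\infty$. Functions on $\Omega$ are lifted to $\mathcal O$ when convenient. Set

$$I_L(G)=\sup_{s,y}\int_{(s-L)_+}^s\int_{\mathcal O\cap B_L(y)}\int_{|v|\le L}G .$$

**Definition 1.** Put $t_b(y,v)=0$ if $y\in\partial\Omega$ and $v\cdot n\le0$. Otherwise put $t_b=\inf\{\sigma>0:y-\sigma v\in\partial\Omega\}$. Let $y_b=y-t_bv$. A *solution* is an everywhere defined Borel function that satisfies the equation in integrated form on each backward segment $(s-\sigma,y-\sigma v)$, $0\le\sigma\le\min(s,t_b)$, and the boundary condition for $s>0$.

Green's formula for such solutions follows by integration along characteristics. Consider

$$\mathcal TR+\mathcal LR=Q(Z,R)+S,\qquad R=\mathcal BR+b\ \text{ for }v\cdot n\le0,\qquad R(0)=R_0.\tag{2.2}$$

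**Proposition 4.** *There are $\zeta,\lambda_0,L,C>0$ with the following property. If $\|Z\|_\infty\le\zeta$ and the data have finite norms, then (2.2) has a unique solution of finite norm on each bounded interval. For $0\le\lambda\le\lambda_0$,*

$$\|e^{\lambda s}R\|_\infty\le C\big(\|R_0\|_\infty+\|e^{\lambda s}S\|_*+\|e^{\lambda s}b\|_\infty+I_L(e^{\lambda s}|R|)\big).\tag{2.3}$$

We need two lemmas. For $y\in\partial\Omega$ let $\mathcal V_L(y)=\{|u|\le L,\ u\cdot n\ge1/L\}$. Since the boundary is smooth and periodic, $t_b\ge\tau_L>0$ on this set.

**Lemma 1.** *For each $\eta>0$ there is $L$ such that, for $0\le g\le1$,*

$$\frac{\bar K(Wg)}W\le\eta\langle v\rangle+L\int_{|u|\le L}g\,du,\qquad \frac{\mathcal B(Wg)}W\le\eta+L\int_{\mathcal V_L}g\,du .$$

*Proof.* By (6.1) and (6.3), $\bar KW\le CW$ and $\mathcal BW\le Ce^{-c|v|^2}W$. So both claims hold for $|v|\ge L_1(\eta)$.

Let $|v|\le L_1$. By (6.3), the sets where $|u|$ is large or $|u-v|$ is small contribute at most $\eta$ to the first expression, and elsewhere its kernel is bounded. For the second, use $k(v,u)\le C|u|$ and $W(v)\ge c(L_1)$. The complement of $\mathcal V_L$ then contributes at most $\eta$ for large $L$, and on $\mathcal V_L$ the kernel is bounded. ∎

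**Lemma 2.** *Let $G\ge0$ be absolutely continuous on backward segments, with $\|G\|_\infty<\infty$. Suppose that for a constant $a$,*

$$\mathcal TG+\tfrac12\nu G\le\bar KG+a\langle v\rangle W,\qquad G\le\mathcal BG+aW\ \text{ for }v\cdot n\le0,\qquad G(0)\le aW .$$

*Then $\|G\|_\infty\le C(a+I_L(G))$ for fixed $C,L$.*

*Proof.* Put $g=G/W$. By (2.1), for some $\kappa>0$ we have $g\le Ca+g_1+g_2$, where

$$g_1=\int_0^{\min(s,t_b)}e^{-\kappa\langle v\rangle\sigma}\frac{\bar KG}{W}(s-\sigma,y-\sigma v,v)\,d\sigma,\qquad g_2=\mathbf 1_{t_b<s}\,e^{-\kappa t_b}\frac{\mathcal BG}W(s-t_b,y_b,v).$$

Call a quantity $X$ *controlled* if for each $\eta>0$ there is $L$ with $X\le\eta\|G\|_\infty+L(a+I_L(G))$. It suffices to show that $\|G\|_\infty$ is controlled.

**Step 1.** *For each $L$, $\sup_{s,y}\int_{|v|\le L}g_1\,dv$ is controlled.* By Lemma 1 it is enough to consider, for fixed $L'$,

$$\int_{|v|\le L}\int_0^{\min(s,t_b)}e^{-\kappa\sigma}\int_{|u|\le L'}g(s-\sigma,y-\sigma v,u)\,du\,d\sigma\,dv .$$

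For small $\tau$, the values $\sigma\notin[\tau,1/\tau]$ contribute an arbitrarily small multiple of $\|G\|_\infty$. For the others, the map $v\mapsto y-\sigma v$ has Jacobian at least $\tau^3$. This bounds the integral by $L''I_{L''}(G)$ for some $L''$.

**Step 2.** *For each $L$, $\sup_{s,\,y\in\partial\Omega}\int_{\mathcal V_L}g\,dv$ is controlled.* By Step 1 only $g_2$ remains. Apply Lemma 1 and discard large $t_b$. We are left with

$$\int_{\{|v|\le L,\ \tau\le t_b\le1/\tau,\ t_b<s\}}\int_{\mathcal V_{L'}(y_b)}g(s-t_b,y_b,u)\,du\,dv .$$

The map $(\sigma,y')\mapsto(y-y')/\sigma$ on $(0,\infty)\times\partial\mathcal O$ recovers $v$ from $(t_b,y_b)$. Its Jacobian is $\sigma^{-3}|v\cdot n(y')|\le L\tau^{-3}$. So the integral is at most a constant times the integral of $g(s',y',u)$ over $u\in\mathcal V_{L'}(y')$ and a bounded set of times and wall points.

Take $\tau'<\tau_{L'}$. The times $s'<\tau'$ contribute at most $C\tau'\|G\|_\infty$. For $s'\ge\tau'$ the differential inequality gives

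$$g(s',y',u)\le\frac1{\tau'}\int_0^{\tau'}g(s'-\sigma,y'-\sigma u,u)\,d\sigma+C\tau'(a+\|G\|_\infty).$$

For fixed $u$, the map $(y',\sigma)\mapsto y'-\sigma u$ is injective, with Jacobian $u\cdot n\ge1/L'$. The first term therefore integrates to at most $L''I_{L''}(G)$. Choosing $\tau'$ small finishes this step.

**Step 3.** By Lemma 1 and Step 2, $\sup g_2$ is controlled. With Step 1, so is $\sup\int_{|v|\le L}g\,dv$ for every $L$. By Lemma 1 again, so is $\sup g_1$. ∎

*Proof of Proposition 4.* For $\lambda\le\frac12\inf\nu$, the function $e^{\lambda s}|R|$ satisfies the hypotheses of Lemma 2. By (6.4), we may take for $a$ the sum of the data norms and $C\zeta\|e^{\lambda s}R\|_\infty$. For small $\zeta$ this gives (2.3).

On a short interval $[0,s_1]$ we have $I_L(G)\le Cs_1\|G\|_\infty$, so this term can be absorbed. Uniqueness follows.

For existence first take $Z=0$, and let $a$ bound the data. Put $G_0=0$ and solve

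$$(\mathcal T+\nu)G_{i+1}=\bar KG_i+a\langle v\rangle W,$$

with boundary value $\mathcal BG_i+aW$ and initial value $aW$. The sequence increases, so Lemma 2 gives $\|G_i\|_\infty\le Ca$ on $[0,s_1]$. The corresponding iterates for (2.2) obey $|R_{i+1}-R_i|\le G_{i+1}-G_i$. They converge pointwise, with domination, to a solution. We restore $Q(Z,R)$ by contraction and repeat on successive intervals. ∎

## 3. $L^2$ estimate

Fix a bounded connected Lipschitz open set $\omega\subset\mathcal O$ containing $\mathcal O\cap\{\hat y\in[0,2]^d\}$. One may take a component of $\mathcal O\cap B$, where $B$ is a large ball whose boundary is transversal to $\partial\mathcal O$. Below, $j$ runs over the cells of $\Omega$.

In $L^2(\mathcal M\,dv)$, let $P$ be the projection onto the span of $1,v,|v|^2$, and $\Pi$ the projection onto constants. For a solution of (2.2) set

$$h=\mathbf 1_{|v|\le\Lambda}\frac R{\mathcal M},\qquad h^\perp=h-\Pi h,\qquad E(s)=\iint h^2\mathcal M,\qquad \|f\|_\nu^2=\iint\langle v\rangle f^2\mathcal M .$$

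**Proposition 5.** *In (C) assume $Z=0$ and put $e=\|b\|_\infty(\|R\|_\infty+\|b\|_\infty)$. In (S) assume $b=0$, $|Z|\le C_0\varepsilon W_1$, and put $e=\varepsilon^{20}\|R\|_\infty^2$. Let $\ell=|\Omega|^{1/2}\|S\|_*$. On a time interval $I$, over which these norms are taken,*

$$E'\le C(E+\ell^2+e).\tag{3.1}$$

*If $I=[s_0,s_0+1]$, there are numbers $m_j$ such that*

$$E(s_0+1)+c\,\mathcal N_I\le(1+C\varepsilon^2)E(s_0)+C\big(\ell\sqrt{E(s_0)}+\ell^2+e\big),\tag{3.2}$$

*where*

$$\mathcal N_I=\int_I\Big(\|h^\perp\|_\nu^2+\sum_j\int_{\omega+j}|\Pi h-m_j|^2dy\Big)ds .$$

We first prove the Poincaré inequality. Let $D=(0,1)\times\omega$, and let $\mathbb B$ be the unit velocity ball. Fix a small open piece $\Sigma$ of the wall with $\hat y\in(0,2)^d$. Put $\mathcal V^\pm=\{v\in\mathbb B:\pm v\cdot n>\frac12\}$.

**Lemma 3.** *Let $h,\mathcal Th\in L^2(D\times\mathbb B)$, and let $\psi=\mathsf a+\mathsf b\cdot v+\mathsf c|v|^2$ with coefficients in $L^2(D)$. If $m$ is the mean of $\mathsf a$, then*

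$$\|(\mathsf a-m,\mathsf b,\mathsf c)\|_{L^2(D)}^2\le C\Big(\|h-\psi\|^2_{L^2}+\|\mathcal Th\|_{L^2}^2+\int_0^1\!\!\int_\Sigma\int_{\mathcal V^+}\!\int_{\mathcal V^-}|h(u)-h(v)|^2\Big).$$

*Proof.* Otherwise there is a sequence with $m=0$, left side equal to $1$, and the bracket tending to $0$. Then $\mathcal T\psi\to0$ in $L^2(\mathbb B;H^{-1}(D))$. Since $\mathcal T\psi$ is a polynomial in $v$, the following tend to $0$ in $H^{-1}(D)$:

$$\nabla\mathsf c,\qquad\operatorname{sym}\nabla\mathsf b+\partial_s\mathsf c\,\mathrm{Id},\qquad\partial_s\mathsf b+\nabla\mathsf a,\qquad\partial_s\mathsf a.\tag{3.3}$$

First derivatives of the first two expressions determine $\nabla^2\mathsf b$, and first derivatives of the last two determine $\partial_s^2\mathsf b$. One more differentiation gives $\partial_s^3\mathsf c$ and $\nabla^3\mathsf a$. Hence all third space-time derivatives of $\mathsf a,\mathsf b,\mathsf c$ tend to $0$ in $H^{-3}(D)$.

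On a bounded Lipschitz domain, Nečas' inequality [2] states that $\|f\|_{H^i}\le C(\|f\|_{H^{i-1}}+\|\partial f\|_{H^{i-1}})$ for every integer $i$. Iterating it gives

$$\|f\|_{L^2}\le C(\|f\|_{H^{-1}}+\|\partial^3f\|_{H^{-3}}).$$

The embedding $L^2\subset H^{-1}$ is compact. So a subsequence of the coefficients converges in $L^2$ to polynomials of total norm $1$, for which (3.3) vanishes.

Along this subsequence $h$ and $\mathcal Th$ converge in $L^2$. Integration over short characteristics shows that the traces on $(\frac14,\frac34)\times\Sigma\times\mathcal V^\pm$ converge too. Thus in the limit $\mathsf b=0$ and $\mathsf c=0$ on $(\frac14,\frac34)\times\Sigma$.

Since $\nabla\mathsf c=0$, we get $\mathsf c\equiv0$. Then $\mathsf b(s,\cdot)$ is a rigid motion vanishing on a surface, so $\mathsf b\equiv0$. Finally $\mathsf a$ is a constant of mean zero. This contradicts the normalization. ∎

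*Proof of Proposition 5.* **Step 1: truncation.** This step is needed only in (S). Let $\chi=\mathbf 1_{|v|\le\Lambda}$, $R^\flat=\chi R$, $R^\sharp=R-R^\flat$ and $H=K+Q(Z,\cdot)$. Then $R^\flat=\mathcal Mh$ solves (2.2) with sources $\chi S+S'$ and $b'$, where

$$S'=\chi HR^\sharp-(1-\chi)HR^\flat,\qquad b'=\chi\mathcal BR^\sharp-(1-\chi)\mathcal BR^\flat .$$

Let $W_0=e^{-\alpha_0|v|^2/2T}$ with $\frac12<\alpha_0<\alpha$. The choice of $\delta$ gives

$$\chi W\le2W_1,\qquad(1-\chi)W_1\le e^{-c\Lambda^2}W_0,\qquad\chi\,\delta W_2\le e^{-c\Lambda^2}W_0 .$$

Apply (6.1), (6.3) and (6.4) separately to $W_0$, $W_1$ and $W_2$. We obtain

$$|S'|+|b'|\le Ce^{-c\Lambda^2}\langle v\rangle W_0\|R\|_\infty .$$

The function $W_0/\sqrt{\mathcal M}$ has Gaussian decay, and $e^{-c\Lambda^2}$ is smaller than any power of $\varepsilon$. Hence every term below that contains $S'$ or $b'$ is at most $Ce$. In (C) the same is true of the terms containing $b$.

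**Step 2: energy identity.** Put $\tilde h=\mathcal B(\mathcal Mh)/\mathcal M$. The operator $\mathcal B$ conserves flux and fixes $\mathcal M$, by Lemma 6. Expanding the square therefore gives

$$\begin{aligned}\mathcal G&:=\int_{\partial\Omega}\iint k(v,u)|v\cdot n|\,\mathcal M(u)\,|h(u)-\tilde h(v)|^2\\&=\iint_{u\cdot n>0}h^2\mathcal M\,u\cdot n-\iint_{v\cdot n<0}\tilde h^2\mathcal M\,|v\cdot n| .\end{aligned}$$

Let $\mathcal D=\mathcal G+\|h-Ph\|_\nu^2$. Green's formula and (6.5) yield

$$E'+c\mathcal D\le-\iint h^2\,\mathcal T\mathcal M+2\iint h\,Q(Z,\mathcal Mh)+C\ell\sqrt E+Ce .$$

We have $\mathcal T\mathcal M=\varepsilon^2M\partial_t\rho+\varepsilon\hat v\cdot\nabla_x\mathcal M$. The second term is odd in $v$, so its integral against $(\Pi h)^2$ vanishes. Also

$$h^2-(\Pi h)^2=h^\perp(h+\Pi h),\qquad |h+\Pi h|\le2|\Pi h|+\chi|h^\perp| .$$

In the collision term we may replace the factor $h$ by $h^\perp$, because $Q$ conserves mass, and then use (6.6). For every $\eta>0$ this gives

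$$E'+c\mathcal D\le(\eta+C\varepsilon\Lambda^2)\|h^\perp\|_\nu^2+C_\eta\varepsilon^2E+C\ell\sqrt E+Ce.\tag{3.4}$$

The terms containing $\varepsilon$ are absent in (C). Since $\|h^\perp\|_\nu^2\le C(\mathcal D+E)$, we get (3.1).

**Step 3: Poincaré inequality.** By the equation and (6.6),

$$\|\mathcal Th\|^2_{L^2(\Omega\times\mathbb B)}\le C(\mathcal D+\varepsilon^2E+\varepsilon^2\|h^\perp\|^2_\nu+\ell^2+e).$$

The kernel in $\mathcal G$ is bounded below on $\mathcal V^-\times\mathcal V^+$. Apply Lemma 3 on each $I\times(\omega+j)$ with $\psi=Ph$, noting that $\Pi h=\mathsf a+3T\mathsf c$. The patches have bounded overlap, so

$$\mathcal N_I\le C\int_I(\mathcal D+\varepsilon^2E)\,ds+C(\ell^2+e).$$

Now integrate (3.4) with $\eta$ small, and bound $\sup_IE$ by (3.1). This proves (3.2). ∎

## 4. Cell problem and expansion

Fix $\alpha<\alpha'<1$. Given $T_*$, use the weight $W_*=e^{-\alpha'|v|^2/2T_*}$ on $Y$. Let $\mathcal X$ be the Banach space of Borel functions $U(s,y,v)$ that have a limit $U^\infty$ as $s\to\infty$, with norm

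$$\|U^\infty\|_\infty+\|e^{\lambda s}(U-U^\infty)\|_\infty .$$

The number $\lambda$ is fixed in Lemma 4.

Call $U(t,x;s,y,v)$ *regular* if, near each $x_*$, it is a smooth $\mathcal X$-valued function of $(t,x)$ for $T_*=T(x_*)$, and it and all its derivatives are bounded for $t\in[0,t_0)$. By compactness of $\mathbb T^d$, these derivatives are then bounded by $CW_1$, and $|U-U^\infty|\le Ce^{-\lambda s}W_1$.

**Proposition 6.** *In (S) there is a function $F^a$ that satisfies (1.2), $F^a(0)=\mathcal M(0)$ and*

$$\|\mathcal TF^a-Q(F^a,F^a)\|_*+\sup_s\Big|\iint\big(F^a(s)-F^a(0)\big)\Big|\le C\varepsilon^8.\tag{4.1}$$

*There are regular functions $F_1,F_2$, independent of $s$, with $\langle\!\langle\hat vF_1\rangle\!\rangle=J$ and*

$$|F^a-\mathcal M-\varepsilon F_1-\varepsilon^2F_2|\le C(\varepsilon^3+\varepsilon e^{-\lambda s})W_1.\tag{4.2}$$

**Lemma 4.** *Let $\rho,T_*$ range in compact subsets of $(0,\infty)$. There is $\lambda>0$ such that the following holds for $T$ near $T_*$. If $S/\langle v\rangle\in\mathcal X$ and $\langle\!\langle S^\infty\rangle\!\rangle=0$, the solution of*

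$$\partial_sU+\mathcal AU=S,\qquad U(0)=0$$

*belongs to $\mathcal X$. Its limit solves $\mathcal AU^\infty=S^\infty$, and solutions of this equation are unique up to multiples of $M$. The operator $S\mapsto U$ is bounded and smooth in $(\rho,T)$.*

We write $\mathcal A^{-1}S^\infty$ for the stationary solution of mean zero.

*Proof.* Take $T=T_*$ at first. We also allow initial data, and a boundary source $b$ with $\int b|v\cdot n|\,dv=0$.

**Step 1: decaying sources.** Let $\beta$ be the sum of the three data norms in (2.3). We have $\partial_s\langle\!\langle U\rangle\!\rangle=\langle\!\langle S\rangle\!\rangle$ and $\mathcal AM=0$. Subtracting $\langle\!\langle U\rangle\!\rangle M$, we may therefore assume that $U$ has zero mass.

Then $\int_IE\le C\mathcal N_I$. Moreover (3.1) gives $E(s_0+1)\le C(\int_IE+\ell^2+e)$. Thus (3.2) implies

$$E(s_0+1)\le(1-c)E(s_0)+C(\ell^2+e).$$

Put $X=\|e^{\lambda s}U\|_\infty$ on a bounded interval. For small $\lambda$ we get $E(s)\le Ce^{-2\lambda s}\beta(\beta+X)$. By (2.3), $X\le C\beta+C\sqrt{\beta X}$, and so $X\le C\beta$. The original solution therefore converges to a multiple of $M$ at rate $\lambda$. This also proves the uniqueness statement.

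**Step 2: constant sources.** Suppose $S,b$ do not depend on $s$, $\langle\!\langle S\rangle\!\rangle=0$ and $U(0)=0$. For $0\le\sigma\le1$, the difference $U(s+\sigma)-U(s)$ solves the homogeneous problem with zero mass. By Step 1, $U$ converges at rate $\lambda$ to a stationary solution. By linearity, Steps 1 and 2 cover all admissible sources in $\mathcal X$.

**Step 3: parameters.** Near a base point $(\rho_*,T_*)$, treat $(\mathcal L_*-\mathcal L)U$ and $(\mathcal B-\mathcal B_*)U$ as sources. Neither carries mass. By (6.2) and (6.4), these operators are smooth in $(\rho,T)$ in the relevant norms, and they vanish at the base point. A Neumann series concludes the proof. ∎

In particular $G_p$ and $G_T$ exist, and $D_p,D_T$ are smooth.

**Lemma 5.** *$\xi\cdot D_p\xi>0$ for $\xi\ne0$.*

*Proof.* Let $h=\xi\cdot G_p/\mathcal M$. Green's formula gives

$$|Y|\,\xi\cdot D_p\xi=\iint h\,\mathcal L(\mathcal Mh)+\tfrac12\mathcal G\ge0 .$$

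If this vanishes, then $h=Ph$, $\mathcal G=0$ and $v\cdot\nabla_yh=\xi\cdot\hat v$. By Lemma 3, $h-\xi\cdot\hat y$ is constant on $\omega$. Since $h$ is periodic and $\omega$ contains adjacent cells in each direction, $\xi=0$. ∎

We also use two classical facts about

$$\partial_tq=\operatorname{div}(A\nabla q+\mathbf bq+\mathbf j)\quad\text{on }\mathbb T^d,\qquad t\ge t_*,\tag{4.3}$$

where $A$ is uniformly positive definite, and $A,\mathbf b,\mathbf j$ are bounded with all their derivatives.

* **(P1)** If $\mathbf j=0$ and $\int q=0$, then $\|q(t)\|_{L^\infty}\le Ce^{-c(t-t_*)}\|q(t_*)\|_{L^2}$ for $t\ge t_*+1$.
* **(P2)** The solution and each of its derivatives are bounded, uniformly in time, by a constant times suitable $C^i$ norms of $q(t_*)$ and $\mathbf j$.

Indeed, the fundamental solution over a unit time is bounded above and below by positive constants [5], and it conserves mass. It therefore contracts mean-zero functions in $L^1$ by a fixed factor. Duhamel's formula and the Schauder estimates [22] give both statements.

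*Proof of Proposition 6.* Put $U_{-1}=0$ and $U_0=\mathcal M$. With $(t,x)$ as parameters, we solve for $i\ge1$

$$\partial_sU_i+\mathcal AU_i=S_i:=-\hat v\cdot\nabla_xU_{i-1}-\partial_tU_{i-2}+\sum_{l=1}^{i-1}Q(U_l,U_{i-l}),\qquad U_i|_{s=0}=\rho_i(t,x)M,$$

where $\rho_i(0,\cdot)=0$. Write $F_i=U_i^\infty$. The function $\rho_i$ enters $U_i$ only through the additive term $\rho_iM$.

Lemma 4 applies when $\langle\!\langle S_i^\infty\rangle\!\rangle=0$. For $i=1$ this holds by oddness in $v$. Up to a multiple of $M$,

$$F_1=-G_p\cdot\nabla\log p-G_T\cdot\nabla\log T .$$

Hence $\langle\!\langle\hat vF_1\rangle\!\rangle=J$, and the condition for $i=2$ is (1.3).

Inductively, we choose $\rho_i$ to satisfy the condition of order $i+2$:

$$\partial_t\langle\!\langle F_i\rangle\!\rangle+\operatorname{div}\langle\!\langle\hat vF_{i+1}\rangle\!\rangle=0.\tag{4.4}$$

This condition does not involve $\rho_{i+1}$. Define

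$$V_1[q]=\mathcal A^{-1}\big(-\hat v\cdot\nabla_x(qM)+2q\,Q(F_1,M)\big),\qquad-\langle\!\langle\hat vV_1[q]\rangle\!\rangle=A\nabla q+\mathbf bq,\tag{4.5}$$

so that $A=D_p/\rho$. Since $Q(M,M)=0$, these do not depend on $\rho_1$. For the same reason, also when $i=1$, the part of $F_{i+1}$ that depends on $\rho_i$ is $V_1[\rho_i]$ plus a multiple of $M$.

Thus (4.4) is an equation (4.3) for $q=\langle\!\langle F_i\rangle\!\rangle$, with $\mathbf j$ determined by earlier terms. By (P2) and Lemma 4, every $U_i$ is regular. Set

$$F^a=\sum_{i=0}^7\varepsilon^iU_i(\varepsilon^2s,\varepsilon\hat y;s,y,v).$$

It satisfies the initial condition, the boundary condition and (4.2). By the chain rule along characteristics, its residual is

$$\varepsilon^8(\hat v\cdot\nabla_xU_7+\partial_tU_6+\varepsilon\partial_tU_7)-\sum_{i,l\le7,\ i+l\ge8}\varepsilon^{i+l}Q(U_i,U_l).$$

This gives the first bound in (4.1).

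For the mass, let $\mu_i(t,s)=\int\langle\!\langle U_i\rangle\!\rangle dx$. Then $\mu_0$ is constant and $\partial_s\mu_i=-\partial_t\mu_{i-2}$. By induction, each $\mu_i$ with $i\ge1$ is independent of $s$, hence constant in $t$ by (4.4), hence zero. Finally, Riemann sums of a smooth periodic function converge faster than any power of the mesh. Summing over cells gives $\iint F^a(s)=\varepsilon^{-d}|Y|\mu_0+O(\varepsilon^8)$. ∎

## 5. Diffusion limit

We work in (S) with $Z=2(F^a-\mathcal M)$. By (4.2), $|Z|\le C\varepsilon W_1$.

**Proposition 7.** *Let $R$ solve (2.2) on $[0,s_1]$, $s_1<t_0\varepsilon^{-2}$, with $R_0=0$ and $b=0$. Let $\mathfrak m=\sup_s|\iint R(s)|$. Then*

$$\|R\|_\infty\le C(\varepsilon^{-7/2}\|S\|_*+\mathfrak m).$$

*Proof.* Write $\|R(s)\|_2=\sqrt{E(s)}$ and $\beta=\varepsilon^{-7/2}\|S\|_*+\mathfrak m+\varepsilon^9\|R\|_\infty$.

**Step 1: growth bound.** Insert $\ell\sqrt E\le\varepsilon^2E+\varepsilon^{-2}\ell^2$ in (3.2), iterate, and use (3.1) on the last fraction of an interval. For any solution with $b=0$, and $s\le s'$, we get

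$$\|R(s')\|_2\le Ce^{C\varepsilon^2(s'-s)}\big(\|R(s)\|_2+\varepsilon^{-2-d/2}\|S\|_*+\varepsilon^9\|R\|_\infty\big).\tag{5.1}$$

We claim that there is a fixed $t_1\ge2$ such that, if $s\ge\varepsilon^{-2}$ and $s'=s+t_1\varepsilon^{-2}\le s_1$, then

$$\|R(s')\|_2\le\tfrac12\|R(s)\|_2+C\beta.\tag{5.2}$$

Together with (5.1), this gives $\sup\|R\|_2\le C\beta$. Since $I_L(|R|)\le C\sup\|R\|_2$, estimate (2.3) then yields $\|R\|_\infty\le C\beta$. Absorbing the last term of $\beta$ proves the proposition. It remains to prove (5.2).

**Step 2: a time at which $R$ is a smooth density.** Let $\mathcal E=\|R(s)\|_2+\beta$. Sum (3.2) over the $\varepsilon^{-2}$ unit intervals following $s$. One of them has $\mathcal N_I\le C\varepsilon^2\mathcal E^2$. At some time $s_*$ in it,

$$\|h^\perp\|_\nu^2+\sum_j\int_{\omega+j}|\Pi h-m_j|^2\le C\varepsilon^2\mathcal E^2,\qquad E\le C\mathcal E^2 .$$

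Neighboring patches share a cell. Hence

$$\sum_j|m_j|^2\le C\mathcal E^2,\qquad\sum_{|j-j'|=1}|m_j-m_{j'}|^2\le C\varepsilon^2\mathcal E^2 .$$

Fix a large $N$. Let $g(x)$ be the trigonometric polynomial formed by the discrete Fourier modes of $(m_j)$ with frequency at most $N$. By Parseval's identity,

$$\|g\|_{L^2(\mathbb T^d)}\le C\varepsilon^{d/2}\mathcal E,\qquad\sum_j|m_j-g(\varepsilon j)|^2\le CN^{-2}\mathcal E^2 .$$

Let $t_*=\varepsilon^2s_*$ and $\tilde q=\rho(t_*)g$. Then

$$\|R(s_*)-\tilde qM\|_2\le(CN^{-1}+C_N\varepsilon)\mathcal E .$$

Compare the masses of these two functions by the Cauchy-Schwarz inequality. The velocities $|v|>\Lambda$ contribute less than any power of $\varepsilon$ times the sup norms. This gives

$$\varepsilon^{-d/2}\Big|\int\tilde q\,dx\Big|\le(CN^{-1}+C_N\varepsilon)\mathcal E+C\beta .$$

So for small $\varepsilon$ the mean-zero function $q_*=\tilde q-\int\tilde q$ satisfies

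$$\begin{gathered}\|R(s_*)-q_*M\|_2\le(CN^{-1}+C_N\varepsilon)\mathcal E+C\beta,\\ \|q_*\|_{L^2}\le C\varepsilon^{d/2}\mathcal E,\qquad\|q_*\|_{C^i}\le C_{N,i}\,\varepsilon^{d/2}\mathcal E.\end{gathered}\tag{5.3}$$

**Step 3: decay of that density.** Let $q$ solve (4.3) with the coefficients (4.5), $\mathbf j=0$ and $q(t_*)=q_*$. Set $V=qM+\varepsilon V_1+\varepsilon^2V_2$, where $V_1=V_1[q]$ and

$$V_2=\mathcal A^{-1}\big(-M\partial_tq-\hat v\cdot\nabla_xV_1+2Q(F_1,V_1)+2q\,Q(F_2,M)\big).$$

The equation for $q$ is exactly the solvability condition for $V_2$.

The function $V$ satisfies (1.2). Since $s_*\ge\varepsilon^{-2}$, (4.2) gives $Z=2\varepsilon F_1+2\varepsilon^2F_2+O(\varepsilon^3)W_1$ after $s_*$. By (P2) and (5.3),

$$\|V\|_\infty\le C_N\varepsilon^{d/2}\mathcal E,\qquad\|\mathcal TV+\mathcal LV-Q(Z,V)\|_*\le C_N\varepsilon^{3+d/2}\mathcal E .$$

By (P1), $\|V(s')\|_2\le(Ce^{-ct_1}+C_N\varepsilon)\mathcal E$. Applying (5.1) to $R-V$ on $[s_*,s']$, we obtain

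$$\|R(s')\|_2\le C\big[e^{-ct_1}+e^{Ct_1}(N^{-1}+C_N\varepsilon)\big]\mathcal E+Ce^{Ct_1}\beta .$$

Choose $t_1$ large, then $N$ large, then $\varepsilon$ small. This proves (5.2). ∎

*Proof of Theorem 1.* **Existence.** Given $\tilde R$ with $\|\tilde R\|_\infty\le\varepsilon^4$, let $R$ solve (2.2) with $R_0=0$, $b=0$ and

$$S=Q(\tilde R,\tilde R)+Q(F^a,F^a)-\mathcal TF^a .$$

Collisions and the wall conserve mass, so $\iint R(s)=\iint(F^a(0)-F^a(s))$. By (4.1), (6.4) and Proposition 7,

$$\|R\|_\infty\le C\varepsilon^{9/2}\le\varepsilon^4 .$$

The difference of two such solutions has zero mass. Hence $\tilde R\mapsto R$ has Lipschitz constant at most $C\varepsilon^{1/2}$. Its fixed point gives a solution $F=F^a+R$ with $|F-\mathcal M|\le C\varepsilon W$. Since $W\le2W_2$, this implies (1.4).

**Uniqueness.** If $F$ and $F'$ satisfy (1.4), their difference solves (2.2) with zero data and $Z=F+F'-2\mathcal M$. It vanishes by Proposition 4 with $\delta=1$.

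**Positivity.** For small $\varepsilon$ the collision frequency of $F$ is at least $\nu/2$. The negative part $F_-$ satisfies $F_-\le\mathcal BF_-$ at the wall, and

$$\mathcal TF_-+\tfrac12\nu F_-\le2Q_{\rm gain}(|F|,F_-)\le\bar KF_-+C\varepsilon\|F_-\|_\infty\langle v\rangle W .$$

On $[0,s_1]$, Lemma 2 gives $\|F_-\|_\infty\le C(\varepsilon+s_1)\|F_-\|_\infty$. So $F_-=0$ on an interval of fixed length, and by repetition for all times. ∎

*Proof of Corollary 2.* By (4.2) and $\|R\|_\infty\le\varepsilon^4$,

$$F=\mathcal M+\varepsilon F_1+O(\varepsilon^2+\varepsilon e^{-\lambda s})W .$$

The first term carries no flux. Across one cell $x$ changes by $O(\varepsilon)$, and $\langle\!\langle\hat vF_1\rangle\!\rangle=J$. ∎

*Proof of Corollary 3.* By the comparison principle, $\rho$ stays between the two stationary solutions. Thus (1.3) remains uniformly parabolic with bounded coefficients. The Hölder and Schauder estimates [22] give a global solution with all derivatives bounded. For constant $T$, every positive constant is stationary. ∎

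## 6. Appendix

The identity in the next lemma is from [15]. We prove it through the Gaussian representation of the kernel used by Lord [23].

**Lemma 6.** *We have $\int_{v\cdot n<0}k(v,u)|v\cdot n|\,dv=u\cdot n$. For $T'>0$,*

$$\mathcal B\big(e^{-|u|^2/2T'}\big)=\frac{T'^2}{T_\perp T_\parallel}\exp\Big(-\frac{v_\perp^2}{2T_\perp}-\frac{|v_\parallel|^2}{2T_\parallel}\Big),$$

*where $T_\perp=(1-r_\perp)T'+r_\perp T$ and $T_\parallel=(1-\bar r)T'+\bar rT$. In particular $\mathcal BM=M$. For $w=e^{-\vartheta|v|^2}$ with $0<\vartheta<1/(2T)$,*

$$\mathcal Bw\le Ce^{-c|v|^2}w,\tag{6.1}$$

$$\int|\partial_T^ik(v,u)|\,w(u)\,du\le C_iw(v).\tag{6.2}$$

*The constants are locally uniform in $(\vartheta,T)$.*

*Proof.* Let $\xi,\xi'$ be independent standard Gaussians in $\mathbb R^2$. In polar coordinates one sees that $k(v,u)|v_\perp|/u_\perp$ is the probability density of

$$v_\parallel=(1-r_\parallel)u_\parallel+\sqrt{\bar rT}\,\xi,\qquad v_\perp=-\big|\sqrt{1-r_\perp}\,(u_\perp,0)+\sqrt{r_\perp T}\,\xi'\big| .$$

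This proves the first assertion.

Under the law $(2\pi T'^2)^{-1}u_\perp e^{-|u|^2/2T'}du$, the vector $u_\parallel$ is a planar Gaussian of variance $T'$, and $u_\perp$ is the modulus of an independent one. Rotation invariance and addition of variances give the identity. If $T'>T$, then $T_\perp,T_\parallel<T'$, which gives (6.1).

Finally, $k$ is a constant times $u_\perp T^{-2}\int_0^\pi e^{-\Phi/T}d\varphi$, where $\Phi\ge0$ does not depend on $T$. Hence $k\le C|u|$. Also $|\partial_T^ik|$ is at most $C_i$ times the kernel at a slightly higher temperature. Applying (6.1) at that temperature gives (6.2). ∎

**Lemma 7.** *For $w$ as in Lemma 6, and also for $w=W$,*

$$\bar K(v,u)w(u)\le C(|z|+|z|^{-1})e^{-c|z|^2}w(v),\qquad z=v-u,\tag{6.3}$$

$$Q_{\rm gain}(w,w)+Q_{\rm loss}(w,w)\le C\langle v\rangle w.\tag{6.4}$$

*Proof.* The explicit hard-sphere kernels [11, 19] satisfy

$$\bar K(v,u)\le C\sqrt{\frac{M(v)}{M(u)}}\,(|z|+|z|^{-1})\,e^{-\Psi/8T},\qquad\Psi=|z|^2+\frac{(|v|^2-|u|^2)^2}{|z|^2}.$$

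Now $\big||v|^2-|u|^2\big|\le\Psi/2$ and $|\vartheta-\frac1{4T}|<\frac1{4T}$. This gives (6.3) for one Gaussian, and for $W$ by addition.

For one Gaussian, (6.4) follows from conservation of energy. For $W$, the inequality $W_1\le W_2$ bounds each mixed term by $C\delta\langle v\rangle W_2$. ∎

Lastly, we record the classical coercivity estimate [11] and the bilinear estimate of [18], which are used in Section 3:

$$\int h\,\mathcal L(\mathcal Mh)\,dv\ge c\int\langle v\rangle|h-Ph|^2\mathcal M\,dv,\tag{6.5}$$

$$\int\frac{|Q(G_1,G_2)|^2}{\langle v\rangle\mathcal M}\,dv\le C\int\frac{\langle v\rangle G_1^2}{\mathcal M}\,dv\int\frac{\langle v\rangle G_2^2}{\mathcal M}\,dv.\tag{6.6}$$
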